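\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\BKd}{BKd}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Gb}{\overline{\mathbf{G}}}
\newcommand{\Qb}{\overline{\mathbf{Q}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
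\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\title{A Zero Estimate for Fewnomials on Multiplicative Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\paragraph{Abstract.}
Zero estimates bound from below the degree of a polynomial that vanishes on a large box in a finitely generated multiplicative group. We prove a zero estimate in which the degree is unrestricted and only the number of monomials counts. In characteristic zero, the sparsest such polynomial has, up to a constant factor, as many terms as the sparsest one that is a polynomial in a single monomial.
}

\tableofcontents

\section{Introduction}

Many transcendence proofs end with a zero estimate: a polynomial of low complexity cannot vanish on a large part of a finitely generated group unless the group is degenerate. We recall the setting, in the notation of Dasgupta and Kakde \cite{dk}. Let $F$ be a field of characteristic $0$, and let $X\subset (F^*)^n$ be the group generated by given elements $x_i=(x_{ij})_{j=1}^n$, $i=1,\dots,m$. Put
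\[ \langle a,b\rangle_X=\prod_{i,j}x_{ij}^{a_ib_j}\qquad (a\in\Z^m,\ b\in\Z^n), \]
\[ \Z^m(N)=\{0,\dots,N-1\}^m,\qquad X(N)=\{x_1^{a_1}\cdots x_m^{a_m}: a\in\Z^m(N)\}. \]
The degeneracy in question is the following.
\begin{quote}
(o) We have $\langle a,b\rangle_X=1$ for some nonzero $a\in\Z^m$ and some nonzero $b\in\Z^n$.
\end{quote}

Masser's zero estimate \cite{masser} measures a polynomial $P\in F[t_1,\dots,t_n]$ by its degree. In their approach to the Matrix Coefficient Conjecture, Dasgupta and Kakde use instead the support $S(P)$ and its convex hull $\Delta(P)$. Their BK-degree $\BKd(P)$ is the maximum over $1\le i\le n$ of the normalized mixed volume of $i$ copies of $\Delta(P)$ and $n-i$ copies of the standard simplex. For $m=n$ they consider two conditions.
\begin{quote}
(m) For all large $N$, some $P\neq0$ with $\BKd(P)<N^n$ vanishes on $X(nN)$.

(m$'$) For all large $N$, some $P\ne0$ with $|S(P)|<N^n$ vanishes on $X(2N)$.
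\end{quote}
They prove that (m) $\Rightarrow$ (o) \cite[Theorem 6.1]{dk}. They prove that (m$'$) $\Rightarrow$ (o) when $n=2$ and the matrix $(\log x_{ij})$ is singular and either real or $p$-adically small \cite[Theorem 7.1]{dk}. The second problem is of a different kind: one has $|S(P)|\le\BKd(P)+n$, but there is no bound in the opposite direction.

In this article we determine the least possible value of $|S(P)|$ up to a constant factor, for all $m$, $n$ and $X$. Let $s_X(N)$ be the least number of terms of a nonzero polynomial vanishing on $X(N)$, and let
\[ \nu_X(N)=\min_{0\neq b\in\Z^n}\#\{\langle a,b\rangle_X : a\in\Z^m(N)\} \]
be the least number of values taken on $X(N)$ by a nontrivial Laurent monomial $t^b$. A polynomial in $t^b$ with these values as roots shows that $s_X(N)\le\nu_X(N)+1$.

\begin{theorem}\label{t:main}
There is a constant $c=c(m,n)>0$ such that, for every $X$ and all $N\ge N_0(X)$,
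\[ c\,\nu_X(N)\le s_X(N)\le \nu_X(N)+1. \]
If the $x_{ij}$ lie in a number field $K$, the same inequalities hold for all $N\ge1$ with a constant $c>0$ depending only on $m$, $n$ and $[K:\Q]$.
\end{theorem}

Let $d_0$ be the least rank of the groups $\langle\Z^m,b\rangle_X$ with $b\neq0$. Then $N^{d_0}\le\nu_X(N)\ll_X N^{d_0}$, and (o) fails exactly when $d_0=m$. We obtain:

\begin{cor}\label{c:main}
There is an integer $C=C(m,n)$ such that {\rm (o)} is equivalent to the following condition: for infinitely many $N$, some $P\ne0$ with $|S(P)|<N^m$ vanishes on $X(CN)$.
\end{cor}

Our results relate to those of \cite{dk} as follows.
\begin{itemize}
\item Corollary~\ref{c:main} is the implication (m$'$) $\Rightarrow$ (o) in every dimension and with no hypothesis on logarithms, except that the factor $2$ is replaced by $C$. We do not obtain $C=2$; see \S\ref{s:disc}.
\item If one keeps the BK-degree, then the zeroes need not fill a box. When (o) fails, a polynomial $P\ne0$ has $O(\BKd(P)+1)$ zeroes in all of $X$ (Theorem~\ref{t:bk}).
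\item Both statements follow from a form of the Mordell--Lang theorem for tori that is linear in the degree (Theorem~\ref{t:ml}). Its proof rests on a version of Roth's lemma in which points are replaced by large finite sets (Theorem~\ref{t:roth}).
\end{itemize}

In December 2026, OpenAI announced proofs of Schanuel's conjecture and of its $p$-adic analogue (see \cite[Remark 1]{lawton} and \cite{padic}), which would settle the Matrix Coefficient Conjecture itself. We do not use these results, and our theorems involve no relation among logarithms.

\section{Relation with the Mordell--Lang Theorem}

Varieties are taken over $\Qb$, and $\G$ denotes the torus with coordinates $y_1,\dots,y_m$. An irreducible $V\subset\G$ is \emph{transverse} if no monomial $y^a$ with $a\ne0$ is constant on it. A \emph{body} is a compact convex neighborhood $A=-A$ of $0$ in $\R^m$. We write $I(V)_A$ for the space of Laurent polynomials that vanish on $V$ and have support in $A$.

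\begin{theorem}\label{t:ml}
Let $K$ be a number field. There are constants $C=C(m,n)$ and $M=M(m,n,[K:\Q])$ with the following property. Let $\Gamma\subset(K^*)^m$ be finitely generated of rank at most $n$, let $V\subset\G$ be transverse, let $S\subset V\cap\Gamma$ be finite, and let $A$ be a body with $I(V)_A\neq0$. Then there are a Laurent polynomial $Q\notin I(V)$ supported in $CA$ and a nonzero $a\in CA\cap\Z^m$ such that $y^a$ takes at most $M$ values on $\{y\in S: Q(y)\ne0\}$.
\end{theorem}

Laurent \cite{laurent} proved that $V\cap\Gamma$ is not Zariski dense in $V$. R\'emond \cite{remond} bounded the number of cosets in its closure by a power of the degree whose exponent grows with the rank. For us the linear dependence on $A$ is essential, and even a logarithmic loss would not give Corollary~\ref{c:main}. The formulation by means of a hypersurface not containing $V$ follows the work of Amoroso and Viada \cite{av} on small points.

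We first deduce our zero estimates, taking $C$ and $M$ to be positive integers that increase with $m$. The passage from interpolation to curves is the usual one through Seshadri constants \cite{demailly}, which Fischler and Nakamaye \cite{fn} applied to algebraic groups.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By N\'eron's specialization theorem for the multiplicative group (see \cite{masser2}), there is a homomorphism $\Q[x_{ij}^{\pm1}]\to\Qb$ that is injective on the group generated by the $x_{ij}$. It preserves $\nu_X(N)$. It does not increase $s_X(N)$, because the existence of a vanishing polynomial supported in a given set is expressed by the vanishing of minors. So we may assume that the $x_{ij}$ lie in a number field $K$.

Define $y_b\in(K^*)^m$ by $y_b^a=\langle a,b\rangle_X$, and let $\Gamma=\{y_b: b\in\Z^n\}$. If $d_0=0$ then $\nu_X(N)=1$ and there is nothing to prove. Otherwise $b\mapsto y_b$ is injective. We may also assume $N\ge m$. Let $P$ have $s_X(N)$ terms and vanish on $X(N)$, and put $S=\{y_b:b\in S(P)\}$. The coefficients of $P$ show that $S$ does not impose independent conditions on polynomials in $y$ of degree $N-1$.

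We claim that there is an irreducible curve $\cC\subset\bP^m$ with
\begin{equation}\label{e:sesh}
\sum_{s\in S}\mult_s\cC>\frac Nm\deg\cC.
\end{equation}
Blow up $S$, and let $E$ be the exceptional divisor and $H$ the hyperplane class. If there is no such curve, then $(N+m)H-mE$ is nef and big. The Kawamata--Viehweg theorem gives $H^1((N-1)H-E)=0$, so $S$ does impose independent conditions. This proves the claim. Since $N\ge m$, the curve contains two distinct points $y_b,y_{b'}$ of $S$.

The $a\in\Z^m$ with $y^a$ constant on $\cC$ form a saturated subgroup $\Lambda$. Write $\Z^m=\Lambda\oplus\Lambda'$ with $\Lambda'$ of rank $d$, let $\pi$ be the projection of $\R^m$ onto $\Lambda'\otimes\R$, and put $A=\pi([-1,1]^m)$. The closure $V$ of the image of $\cC\cap\G$ in the torus with character group $\Lambda'$ is transverse. A Laurent polynomial supported in $tA\cap\Lambda'$ has a pole of order at most $t\sum_i|\ord_z y_i|$ at each point $z$ of the normalization of $\cC$, hence at most $2mt\deg\cC$ poles in all. By (\ref{e:sesh}):
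\begin{quote}
$(*)$ If $t\le N/(2m^2)$, a Laurent polynomial supported in $tA\cap\Lambda'$ that vanishes on $S\cap\cC$ vanishes on $\cC$.
\end{quote}
Since $\langle a,b-b'\rangle_X$ depends only on $\pi(a)$, the set $\pi(\Z^m(N))$ has at least $\nu_X(N)$ elements. It also has at least $N^d$ elements. Covering $\Z^m(N)$ by cubes of side $t\le N$, we find
\begin{equation}\label{e:count}
|tA\cap\Lambda'|\ge (t/2N)^m\max(\nu_X(N),N^d).
\end{equation}

Suppose that $t\le N/(2m^2)$ and $|tA\cap\Lambda'|>|S|$. Then $I(V)_{tA}\ne0$ by $(*)$. Apply Theorem~\ref{t:ml} to $V$, $tA$ and the image of $S\cap\cC$. Multiplying $Q$ by at most $M$ factors $y^a-\text{const}$, we get a Laurent polynomial supported in $C(M+1)tA$ that vanishes on $S\cap\cC$ but not on $\cC$. For $t=N/(2m^2C(M+1))$ this contradicts $(*)$. Hence (\ref{e:count}) gives
\[ |S|\ge (4m^2C(M+1))^{-m}\max(\nu_X(N),N^d), \]
which proves the second assertion.

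As $|S|\ll_XN^{d_0}$, it also follows that $d\le d_0$ once $N\ge N_0(X)$. For distinct $y_b,y_{b'}\in S\cap\cC$, the homomorphism $\langle\,\cdot\,,b-b'\rangle_X$ on $\Lambda'$ then has image of rank at least $d$, so it is injective. Thus $y^a$ is injective on $S\cap\cC$, and $Q$ misses at most $M$ points. We may therefore use factors $y^{a'}-\text{const}$, where $a'\in A$ is a nonzero image of a standard basis vector, and obtain support in $(Ct+M)A$. For $t=N/(4m^2C)$ and $N\ge4m^2M$ this contradicts $(*)$. We conclude that $|S|\ge(8m^2C)^{-m}\nu_X(N)$.
\end{proof}

The same argument applies with $X$ in the role of $\Gamma$.

\begin{theorem}\label{t:bk}
Suppose that {\rm (o)} fails. Then every nonzero $P\in F[t_1,\dots,t_n]$ has at most $C'\BKd(P)+M'$ zeroes in $X$, where $C'=C'(m,n)$ and $M'=M'(X)$.
\end{theorem}

\begin{proof}
Let $k=\dim\Delta(P)$, which we may assume is positive, and let $\sigma$ be the normalized lattice volume of $\Delta(P)$ in its affine span. Replacing $n-k$ simplices by suitable coordinate segments in the mixed volume shows that $\sigma\le\BKd(P)$. After a monomial change of variables and division by a monomial, $P$ involves only $k$ variables. Since (o) fails, $X$ projects injectively to the corresponding torus, so we may assume $k=n$. By (\ref{e:reduce}) below, applied to $\Delta(P)-\Delta(P)$, we may assume that $P$ is supported in $A=\prod[-k_i,k_i]$, with positive integers $k_i$ and $\prod k_i\ll_n\sigma$.

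Fix a specialization as in the previous proof, and let $C,M$ be the constants of Theorem~\ref{t:ml} for the image of $X$. If all $k_i<M$, replace them by $M$. Put $L=2C+2$ and $\cL=\cO(k_1,\dots,k_n)$ on $(\bP^1)^n$. It suffices to show that no nonzero polynomial supported in $A$ vanishes on a finite set $S\subset X$ with $|S|>n!\,L^n\prod k_i$, and we may prove this after specializing.

On the blow-up of such a set, $L\cL-E$ has negative self-intersection and is not nef. So some irreducible curve satisfies $\sum_{s\in S}\mult_s\cC>L\,\cL\cdot\cC$. It contains two points of $X$, hence is transverse. A polynomial supported in $(C+1)A$ that vanishes on $S\cap\cC$ has more zeroes than poles, so it vanishes on $\cC$. In particular $I(\cC)_A\neq0$. Nontrivial monomials are injective on $X$, so the polynomial $Q$ of Theorem~\ref{t:ml} misses at most $M$ points of $S\cap\cC$. Multiplying it by linear factors in a variable $t_i$ with $k_i\ge M$ gives a contradiction.
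\end{proof}

\section{Choice of Coordinates}

In this section we reduce Theorem~\ref{t:ml} to a case in which $V$ has no thin equations. Given positive even integers $D_1,\dots,D_m$ and a real $t\ge0$, put
\[ \cP_t=\{Q\in\Qb[y]:\deg_{y_i}Q\le tD_i\text{ for all }i\},\qquad T=\dim\cP_1,\qquad |\xi|=\sum D_i|\xi_i|\quad(\xi\in\R^m). \]
The \emph{$\xi$-width} of a compact set is the maximum of $\xi\cdot(a-a')$ over pairs of its elements. A polynomial is \emph{$\kappa$-wide} if its support has $\xi$-width at least $\kappa|\xi|$ for every $\xi$. A space of polynomials is $\kappa$-wide if all its nonzero elements are.

\begin{theorem}\label{t:core}
Let $\Gamma,V,S$ be as in Theorem~\ref{t:ml}, and let $\kappa>0$. Suppose that $I(V)\cap\cP_{1/2}\ne0$ and that $I(V)\cap\cP_1$ is $\kappa$-wide. Then some $Q\in\cP_C\setminus I(V)$ vanishes at all but $M$ points of $S$, where $C=C(m,n,\kappa)$ and $M=M(m,n,\kappa,[K:\Q])$.
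\end{theorem}

The reduction uses the following proposition.

\begin{prop}\label{p:body}
Given $m$ and $L\ge1$, there are $C,\kappa>0$ with the following property. If $V\subset\G$ is irreducible of positive dimension and $I(V)_A\ne0$, then there is a body $B\subset CA$ with $I(V)_B\ne0$ such that either
\begin{enumerate}
\item[\rm(i)] $B\cap\Z^m$ does not span $\R^m$, or
\item[\rm(ii)] $I(V)_{B'}=0$ for every body $B'\subset LB$ with $\Vol B'<\kappa\Vol B$.
\end{enumerate}
\end{prop}

Implied constants in this section depend only on $m$. By Minkowski's second theorem, for every body $B$ there are a basis $(e_i)$ of $\Z^m$ and numbers $\beta_i>0$ with
\begin{equation}\label{e:reduce}
B\subset\sum[-\beta_i,\beta_i]e_i\subset C_mB.
\end{equation}

Let $V$ have dimension $d\ge1$ and codimension $c\ge1$. For $a_1,\dots,a_d\in\Z^m$, let $\deg_V(a_1,\dots,a_d)$ be the degree of the map $(y^{a_1},\dots,y^{a_d})$ from $V$ to the $d$-dimensional torus, or $0$ if it is not dominant. For fixed $a_2,\dots,a_d$, this is either identically $0$ or the degree of the function $y^{a_1}$ on a curve over $\Qb(y^{a_2},\dots,y^{a_d})$. So it is a seminorm in each variable. It extends to a continuous symmetric function on $(\R^m)^d$ with the same property, which vanishes when two arguments coincide. Put
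\[ \phi(B)=\max_{a_1,\dots,a_d\in B}\deg_V(a_1,\dots,a_d)/\Vol B. \]
Then $\phi(tB)=t^{-c}\phi(B)$. If $B$ is within bounded dilations of $\sum[-\beta_i,\beta_i]e_i$, for any real basis $(e_i)$, then
\begin{equation}\label{e:phi}
\phi(B)\asymp\max_{|I|=c}\frac{p_I}{\prod_{i\in I}\beta_i},\qquad p_I=\frac{\deg_V(e_i:i\notin I)}{|\det(e_1,\dots,e_m)|}.
\end{equation}

\begin{lemma}\label{l:phi}
There is a constant $C_0=C_0(m)\ge1$ such that:
\begin{enumerate}
\item[\rm(a)] If $\phi(B)\le1$, then $I(V)_{C_0B}\ne0$.
\item[\rm(b)] If $V$ is a component of the zero set of $I(V)_B$, then $\phi(C_0B)\le1$.
\item[\rm(c)] If $\phi(A)\le1$, $\phi(B)\le1$ and $B\subset tA$ with $t\ge1$, then $\phi(C_0(A\cap t^mB))\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) use the basis in (\ref{e:reduce}), so that the $p_I$ are the multidegrees of $V$ in $(\bP^1)^m$. Let $k_i=\lfloor t\beta_i\rfloor+1$. An irreducible projective variety of dimension $d$ and degree $\delta$ imposes at most $\delta+d$ conditions on linear forms. Using the embedding by $\cO(k_1,\dots,k_m)$, we see that $V$ imposes
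\[ \ll\sum_Ip_I\prod_{i\notin I}k_i\ll t^{-c}\phi(B)\prod_ik_i \]
conditions on the polynomials with $\deg_{y_i}<k_i$. A large constant $t$ gives (a). In case (b), the multihomogeneous B\'ezout inequality gives $p_I\le c!\prod_{i\in I}2\beta_i$, so $\phi(B)\ll1$.

For (c), approximate $A$ and $B$ by ellipsoids and diagonalize these simultaneously. We get a real basis in which $A$, $B$ and $A\cap t^mB$ are comparable to boxes with sides $1$, $\beta_i\ll t$ and $\beta_i'=\min(1,t^m\beta_i)$. Fix $I$. If $\beta'_i=1$ for all $i\in I$, then $p_I/\prod_I\beta_i'\ll\phi(A)$. Otherwise one $\beta_i'$ equals $t^m\beta_i$ and the others are $\gg\beta_i/t$, so $p_I/\prod_I\beta_i'\ll\phi(B)$. Now apply (\ref{e:phi}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:body}]
We induct on $c$. Let $C'\ge1$ be a constant valid in all smaller codimensions, and put $L'=LC'$.

Suppose that a body $A'$ satisfies $I(V)_{A'}\neq0$ and $\phi(C_0L'A')>1$. By (b), there is an irreducible $Y\supsetneq V$ with $I(Y)_{L'A'}=I(V)_{L'A'}$; in particular $c>1$. The inductive hypothesis for $Y$ gives a body $B\subset C'A'$. Since $LB\subset L'A'$, this body also serves for $V$. So we are done whenever such an $A'$ lies in a bounded multiple of $A$.

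We may therefore assume that $A_1=C_0L'A$ satisfies $\phi(A_1)\le1$. Let $v$ be the infimum of $\Vol B_0$ over the bodies $B_0\subset C_0A_1$ with $\phi(B_0)\le1$. If $v=0$, then (a) gives $I(V)_B\ne0$ for a body $B\subset C_0^2A_1$ of volume less than $2^m/m!$, and (i) holds. Otherwise choose $B_0$ with $\Vol B_0\le2v$ and put $B=C_0B_0$. Then $I(V)_B\ne0$ by (a).

Suppose that (ii) fails for a body $B'$. Then $B''=C_0L'B'$ lies in $tA_1$, where $t=C_0^3LL'$. If $\kappa$ is small enough in terms of $m$, $L$ and $L'$, the body $C_0(A_1\cap t^mB'')$ has volume less than $v$. By (c) we must have $\phi(B'')>1$, so we may take $A'=B'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ml}, assuming Theorem~\ref{t:core}]
We induct on $m$; for $m=1$ the hypotheses cannot hold. Apply Proposition~\ref{p:body} with $L=8C_m$. In case (i), let $E\ne0$ be the span of $B\cap\Z^m$. Project $V$, $\Gamma$ and $S$ to the torus with character group $E\cap\Z^m$, and apply the inductive hypothesis with the body $B\cap E$.

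If (i) fails, use the coordinates of (\ref{e:reduce}). All $\beta_i$ are at least $1$. Put $D_i=4\lceil\beta_i\rceil$, so that $I(V)\cap\cP_{1/2}\ne0$ and $B_1=\prod[-D_i,D_i]\subset LB$. Suppose that a nonzero element of $I(V)\cap\cP_1$ has $\xi$-width less than $w|\xi|$. After division by one of its monomials it is supported in $\{a\in B_1:|\xi\cdot a|\le w|\xi|\}$, which has volume at most $mw\Vol B_1$. By (ii), $w\ge\kappa/(mL^m)$. Thus Theorem~\ref{t:core} applies, and we may take $a=e_1$.
\end{proof}

\section{The Theorems of Zhang and Faltings--W\"ustholz}

We recall the tools needed for Theorem~\ref{t:core}. The $D_i$ are fixed from now on. A sum $\sum_v$ runs over the places of a sufficiently large number field $K'$, with the weights $[K'_v:\Q_v]/[K':\Q]$ understood. For a vector or polynomial $Q$, let $\|Q\|_v$ be the maximum of the absolute values of its coefficients if $v$ is finite, and their sum if $v$ is infinite. Put $h(Q)=\sum_v\log^+\|Q\|_v$. For $y\in\G$, put
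\[ \xi_v(y)=(\log|y_i|_v)_i\in\R^m,\qquad \|y\|=\sum_iD_ih(y_i)=\frac12\sum_v|\xi_v(y)|. \]
The maps $\xi_v$ extend linearly to $\Gamma\otimes\R$, on which $\|\cdot\|$ is a seminorm. We use additive notation inside $\|\cdot\|$. Any subset of a ball of radius $\rho$ in $\Gamma\otimes\R$ is covered by $(1+2\rho/\rho')^n$ balls of radius $\rho'$ centered in that subset.

\begin{theorem}[Absolute Siegel lemma]\label{t:siegel}
Let $W\subset\Qb^L$ be defined by $q$ linear forms of Weil height at most $\beta$. The Pl\"ucker point of $W$ has Weil height at most $q\beta+L\log L$, and $W$ has a basis $(w_i)$ with $\sum h(w_i)\le q\beta+2L\log L$.
\end{theorem}

The first assertion is Hadamard's inequality. The second follows from Zhang's theorem on successive minima \cite[Theorem 5.2]{zhang1} applied to $\bP(W)$; compare \cite[Lemme 4.7]{dp}.

Let $\Gb=(\bP^1)^m$ and $\cL=\cO(D_1,\dots,D_m)$, with its canonical adelic metric. Thus $H^0(k\cL)=\cP_k$, a point $y$ has height $\|y\|$, and $\Gb$ has height $0$ and degree at most $m!\,T$. On $\Gb^J$ let $\cL_j$ be the pullback of $\cL$ from the $j$th factor. For an effective cycle $Z$ and $e\in\Z_{\ge0}^J$, let $\deg_eZ$ and $h_e(Z)$ be the geometric and the normalized arithmetic intersection numbers of $\prod\cL_j^{e_j}$ with $Z$. Here $|e|=\sum e_j$ is $\dim Z$ in the first case and $\dim Z+1$ in the second. We omit $e$ when $J=1$, and write $1_j$ for the $j$th basis vector. These numbers are nonnegative and additive in $Z$, and have the following standard properties \cite{bgs,faltings,zhang2}.

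\begin{itemize}
\item \emph{B\'ezout's theorem.} If $P\in\cP_{\ell_1}\otimes\dots\otimes\cP_{\ell_J}$ vanishes on no component of $Z$, then
\[ \deg_e(Z\cdot\dv P)=\sum_j\ell_j\deg_{e+1_j}Z,\qquad h_e(Z\cdot\dv P)\le\sum_j\ell_jh_{e+1_j}(Z)+h(P)\deg_eZ. \]
\item \emph{Projection formula.} Let $Z$ be irreducible, with projection $Z'$ to some of the factors. Write $e=(e'',e')$, where $e'$ refers to these factors. If $|e''|<\dim Z-\dim Z'$, the intersection number vanishes. If equality holds, then $\deg_eZ=g\deg_{e'}Z'$ and $h_e(Z)=g\,h_{e'}(Z')$, where $g$ is the value of $\deg_{e''}$ on the generic fiber.
\item \emph{Zhang's inequality} \cite[Theorem 1.10]{zhang2}. If $V\subset\Gb$ is irreducible, its points of height at most $h(V)/\deg V+1$ are Zariski dense.
\end{itemize}

Finally, consider finite dimensional $\Qb$-vector spaces with $q$ decreasing filtrations indexed by $\R$. The \emph{degree} of such a space is the sum of the jumps of all the filtrations, counted with multiplicity, and its \emph{slope} is the degree divided by the dimension. Subspaces, quotients and tensor products carry the natural filtrations. Each space has a Harder--Narasimhan filtration, with semistable graded pieces of decreasing slopes.

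\begin{theorem}[{Faltings--W\"ustholz \cite[\S4]{fw}}]\label{t:fw}
If all nonzero quotients of $H$ and $H'$ have slopes at least $\mu$ and $\mu'$ respectively, then all nonzero quotients of $H\otimes H'$ have slope at least $\mu+\mu'$.
\end{theorem}

\section{Proof Strategy}\label{s:strategy}

We cut $S$ into pieces according to size and direction in $\Gamma\otimes\R$. An analogue of Mumford's gap principle \cite{mumford} shows that each piece lies on a proper hypersurface section of $V$ of bounded degree with respect to $\cL$. An analogue of Roth's theorem shows that only $O(i)$ pieces require degree more than $2^{-i}$. The sum of the degrees is therefore bounded.

\begin{definition}
A finite subset of $\G$ is \emph{free} if it imposes independent conditions on $\cP_{1/2}$.
\end{definition}

The analogue of Roth's theorem is the following. It is proved in \S\ref{s:aux}.

\begin{prop}\label{p:gap}
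Given $m$ and $\kappa>0$, there are a rational $\epsilon\in(0,1/2]$ and a constant $C$ with the following property. Let $r\ge\log T$. Let $W'\subset\cP_1$ be a $\kappa$-wide space of dimension at least $\kappa T$, spanned by polynomials of height at most $r$. Let $u\in\Gamma\otimes\R$ with $\|u\|=1$. Then there is a space $W'\subset W_u\subset\cP_1$ with $\dim W_u/W'\ge\epsilon T$ such that, for each $\eta\in(0,1/2]$, the rational numbers $R\ge r$ satisfying the following condition lie in at most $C$ intervals of the form $[x,\eta^{-C}x]$.
\begin{quote}
{\rm (r)} There is a free set of at least $\eta T$ points $y\in\Gamma$ with $\|y-Ru\|\le\epsilon R$, each of which is a common zero of $W'$ but not of $W_u$.
\end{quote}
\end{prop}

The Pl\"ucker coordinates $p_I$ of a space $W\subset\cP_1$ are indexed by sets $I$ of exponents. Let $\Pi(W)$ be the convex hull of the vectors $a_I=\sum_{a\in I}a$ with $p_I\ne0$.

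\begin{lemma}\label{l:wide}
If $W$ is $\kappa$-wide, then the $\xi$-width of $\Pi(W)$ is at least $\kappa|\xi|\dim W$ for every $\xi$.
\end{lemma}

\begin{proof}
Filter $W$ by the maximum of $\xi$ on the support, and also by the minimum. Any two filtrations admit a common adapted basis $(Q_i)$. Then $\max_{\Pi(W)}\xi=\sum_i\max_{S(Q_i)}\xi$, and similarly for the minima. Now subtract.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:core}, assuming Proposition~\ref{p:gap}]
Implied constants depend on $m,n,\kappa$, and we may assume $\kappa\le2^{-m-1}$. Put $W=I(V)\cap\cP_1$. Then $\dim W\ge\dim\cP_{1/2}\ge2\kappa T$. For $S'\subset S$ let
\[ \omega(S')=\min\{t:\text{some }Q\in\cP_t\setminus I(V)\text{ vanishes on }S'\}. \]
This function is subadditive because $V$ is irreducible. If $\omega(S')>t$ with $0<t\le1/2$, then no nonzero element of $\cP_{\kappa t}$ vanishes on $S'$, since it would lie in $W$ without being $\kappa$-wide. Hence
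\begin{equation}\label{e:free}
\omega(S')>t\quad\Longrightarrow\quad S'\text{ contains a free set of at least }(\kappa t/2)^mT\text{ points}.
\end{equation}

We may assume $\omega(S)>1$. For $s\in S$ write $S(s,\rho)=\{y\in S:\|y-s\|\le\rho\}$. Choose $\rho$ minimal such that $\omega(S(s,\rho))>1$ for some $s\in S$, and translate $V$ and $S$ so that this $s$ is the identity. Put $r=\max(\rho,\log T)$. The space $W$ is defined by vanishing at no more than $T$ points of height at most $r$. By Theorem~\ref{t:siegel}, its Pl\"ucker point has height at most $2Tr$, and it has a basis with $\sum h(w_i)\le3Tr$.

Suppose that $\omega(S(s,\rho'))>1$ for some $s$ and $\rho'$. The same reasoning applies to $\{Q(sy):Q\in W\}$, whose Pl\"ucker coordinates are $p_Is^{a_I}$. Comparing the two, we get $h(s^{a_I-a_{I'}})\le T(\rho'+3r)$ whenever $p_Ip_{I'}\ne0$. The function $a\mapsto h(s^a)$ extends to a seminorm on $\R^m$, and Lemma~\ref{l:wide} shows that $\Pi(W)-\Pi(W)$ contains $\kappa^2T\prod[-D_i,D_i]$. It follows that $\|s\|\le C_1(\rho'+r)$, where $C_1=3m/\kappa^2$. Covering by balls of radius $R/(6C_1)$, we deduce
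\begin{equation}\label{e:mumford}
\omega(\{y\in S:R/2\le\|y\|\le3R/2\})\ll1\qquad\text{for }R\ge R_0=\lceil6C_1r\rceil.
\end{equation}

Let $\epsilon$ be as in Proposition~\ref{p:gap}, and let $W'$ be spanned by the $w_i$ of height at most $r'=4r/\min(\epsilon,\kappa)$. Then $\dim W/W'<\min(\epsilon,\kappa)T$. So the proposition applies to $W'$ and $r'$, and each $W_u$ contains a polynomial $E_u\notin W$. Let $u$ run through an $\epsilon/2$-net of bounded size in the unit sphere, and let $R$ run through the numbers $R_0(1+\epsilon/2)^k$, $k\ge0$. The points of $S$ with $\|y\|\ge R_0$ are covered by the zero sets of the $E_u$, each of which has $\omega\le1$, and by the pieces
\[ S_{u,R}=\{y\in S:\|y-Ru\|\le\epsilon R,\ E_u(y)\ne0\}. \]
Each piece has $\omega\ll1$ by (\ref{e:mumford}), and boundedly many have $R<r'$. By (\ref{e:free}) and Proposition~\ref{p:gap}, for each $i\ge1$ there are $O(i)$ pieces with $\omega>2^{-i}$. Therefore
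\[ \omega(\{y\in S:\|y\|\ge R_0\})\ll1+\sum_{i\ge1}i2^{-i}\ll1. \]

It remains to treat $S_0=\{y\in S:\|y\|<R_0\}$. If $r=\rho$, cover $S_0$ by boundedly many balls of radius $\rho/2$; the minimality of $\rho$ gives $\omega(S_0)\ll1$. If $r=\log T$, cover $S_0$ by balls of radius $1$. Northcott's theorem gives $|S_0|\le M_0(\log T)^n$, where $M_0=M_0(m,n,\kappa,[K:\Q])$. If $|S_0|\le\max D_i$, then $\omega(S_0)\le1$, since no coordinate is constant on $V$. Otherwise $T^{1/m}\le M_0(\log T)^n$, which bounds $T$ and hence $|S_0|$. In this case we take $S_0$ as the exceptional set.
\end{proof}

\section{Proof of Analogue of Roth's Lemma}

The argument is modeled on Faltings' product theorem \cite{faltings}. As in \cite{fw,remond}, we work on a product of subvarieties that are minimal in a suitable sense. Here minimality is measured by the number of points per unit of degree, which makes every constant independent of the $D_i$.

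Let $S$ be free, and choose $E_s\in\cP_{1/2}$ equal to $1$ at $s\in S$ and to $0$ on the rest of $S$. The polynomials $1-\sum E_s$ and $E_s\cdot(y_i-s_i)$ show that $S$ is cut out in $\G$ by elements of $\cP_1$. The multiples of the $E_s^t$ show that, for an integer $t\ge1$, the space $\cP_t$ surjects onto $\bigoplus_{s\in S}\cO_{\G,s}/\mathfrak m_s^t$.

Fix $\Theta\ge2$ and a large exponent $\lambda$. For $r\ge\log T$ and a cycle $Y$ on $\Gb$, put
\[ \gamma_r(Y)=\deg Y+h(Y)/r. \]

\begin{definition}
Let $V\subset\Gb$ be irreducible of positive dimension, and let $S\subset V$ be free. The pair $(V,S)$ is \emph{$r$-minimal} if $\gamma_r(V)\le\Theta|S|$ and $|S\cap Y|\le\Theta^{-\lambda}\gamma_r(Y)$ for every irreducible $Y\subsetneq V$.
\end{definition}

For such a pair and an integer $k\ge1$, B\'ezout's theorem gives
\begin{equation}\label{e:few}
Q\in\cP_k\setminus I(V),\quad h(Q)\le kr\quad\Longrightarrow\quad |S\cap\dv Q|\le2k\Theta^{1-\lambda}|S|.
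\end{equation}

For an irreducible $Z\subset\Gb^J$, define $f=f(Z)\in\Z_{\ge0}^J$ by requiring that $f_j+\dots+f_J$ be the dimension of the projection of $Z$ to the factors $j,\dots,J$.

\begin{lemma}\label{l:count}
Let $S_1,\dots,S_J$ be free, let $\bS=\prod S_j$, and let $Z\subset\Gb^J$ be irreducible.
\begin{enumerate}
\item[\rm(a)] We have $|Z\cap\bS|\le\sum_e\deg_eZ$.
\item[\rm(b)] If $(V_j,S_j)$ is $r_j$-minimal for each $j$, if $\Theta^\lambda\ge m$, and if $Z\subsetneq\prod V_j$, then
\[ |Z\cap\bS|\le2\sum_{e\ne f}\deg_eZ+\Theta^{-\lambda}\Big(\deg_fZ+\sum_jh_{f+1_j}(Z)/r_j\Big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Starting from $Z_0=Z$, define cycles $Z_t$ and $Y_t$ as follows. Let $Y_t$ be the part of $Z_t$ whose components lie over single points of $S_1$. Discard it, together with the components having no point over $S_1$. Intersect the rest with a general section of $\cL_1$ vanishing on $S_1$, and call the result $Z_{t+1}$. Every point of $Z$ over $S_1$ lies on some $Y_t$, and $\deg_{(0,e')}Y_t\le\deg_{(t,e')}Z$. Part (a) follows by induction on $J$, the case $J=0$ being trivial.

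For (b) we again induct on $J$. Use primes for the factors $2,\dots,J$, so that $Z'$ is the projection of $Z$. Let $S^*=\{s\in S_1:\{s\}\times Z'\subset Z\}$. A component of $Y_t$ has dimension $\dim Z-t$ and lies in some $\{s\}\times Z'$. So $t\ge f_1$, and $t=f_1$ forces $s\in S^*$. By (a),
\begin{equation}\label{e:peel}
|Z\cap\bS|\le\sum_{e_1>f_1}\deg_eZ+|S^*|\,|Z'\cap\bS'|.
\end{equation}
Every fiber of $Z\to Z'$ contains $S^*$. By (a), $|S^*|$ is at most the degree $g$ of a general fiber. If $Z'\ne V_2\times\dots\times V_J$, the result follows from (\ref{e:peel}), the inductive hypothesis and the projection formula.

Suppose that $Z'=V_2\times\dots\times V_J$; this includes the case $J=1$. Then $f_1<\dim V_1$. For each $j\ge2$, intersect $Z$ with $\dim V_j$ general sections of $\cL_j$. We take their coefficients to be roots of unity, which are Zariski dense, so that they have height $\log T$. The result is a sum of $\prod_{j\ge2}\deg V_j\ge|\bS'|$ fibers $Y$, each an $f_1$-dimensional cycle on $V_1$ containing $S^*$. By minimality and B\'ezout's theorem,
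\[ |S^*|\,|\bS'|\le\Theta^{-\lambda}\sum_Y\gamma_{r_1}(Y)\le\Theta^{-\lambda}\Big(\deg_fZ+\frac{h_{f+1_1}(Z)}{r_1}+\frac{m\log T}{r_1}\sum_{j\ge2}\deg_{f+1_1-1_j}Z\Big). \]
Together with (\ref{e:peel}), this proves (b).
\end{proof}

We next need to differentiate on a minimal variety. The following is a form of Eisenstein's theorem.

\begin{lemma}\label{l:taylor}
Let $k\ge1$ and $r\ge\log T$, and let $Q_1,\dots,Q_c\in\cP_k$ have height at most $kr$. Let $\Delta$ be a $c\times c$ minor of $(y_j\partial Q_i/\partial y_j)$, and let $Y\subset\G$ be the smooth variety defined by $Q_1=\dots=Q_c=0$, $\Delta\ne0$. The $m-c$ variables $z$ not used in forming the minor are \'etale coordinates on $Y$. Put $\cD_\alpha=\Delta^{2|\alpha|}z^\alpha\partial_z^\alpha/\alpha!$. Then for each monomial $y^a\in\cP_\ell$ we have $\cD_\alpha y^a=y^aE_{a,\alpha}$ on $Y$, where
\[ E_{a,\alpha}\in\cP_{O(k|\alpha|)},\qquad\log\|E_{a,\alpha}\|_v\le|\alpha|b_v+m\ell\,1_{v\mid\infty},\qquad b_v\ge0,\qquad\sum_vb_v\ll kr. \]
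The $b_v$ depend only on the $Q_i$, $k$ and $T$, and the implied constants only on $m$.
\end{lemma}

\begin{proof}
Expand $Q_i(y(1+t))-Q_i(y)$ in powers of $t=(t_1,\dots,t_m)$. The coefficient of $t^\beta$ lies in $\cP_k$. Its norm is at most $\|Q_i\|_v$ for finite $v$, and at most $(kT)^{|\beta|}\|Q_i\|_v$ for infinite $v$. Write $t=(t',t'')$, with $t'$ corresponding to $z$, and substitute $t'=\Delta^2\tau$ and $t''=\Delta w$. After multiplication by the adjugate of the chosen submatrix and division by $\Delta^2$, the equations $Q_i(y(1+t))=Q_i(y)$ become
\[ w=\sum_{\beta}\Phi_\beta(y)\,\tau^{\beta'}w^{\beta''}, \]
with no constant term and no term of degree one in $w$ alone. The entries of $\Phi_\beta$ lie in $\cP_{O(k|\beta|)}$ and have norm at most $B_v^{|\beta|}$, where $B_v\ge\max(1,\|\Delta\|_v)$ and $\sum_v\log B_v\ll kr$.

Iteration from $w=0$ converges formally to a solution with entries in $\Qb[y][[\tau]]$. Let $c_v=1$ for finite $v$ and $c_v=2mT$ for infinite $v$. Extend $\|\cdot\|_v$ to power series by giving each $\tau_i$ the norm $(c_vB_v)^{-4}$. Summing a geometric series shows that the iteration preserves the bounds $\|w_i\|_v\le(c_vB_v)^{-2}$. Hence $\|t_i\|_v\le c_v^{-2}$. So $\prod(1+t_i)^{a_i}$ has norm at most $1$ for finite $v$, and at most $e^{m\ell}$ for infinite $v$. Let $E_{a,\alpha}$ be its coefficient of $\tau^\alpha$. Taylor's formula gives the identity on $Y$, and we may take $b_v=4\log(c_vB_v)$. The degree bound follows from the same argument for the ultrametric norm $E\mapsto\exp\min\{s:E\in\cP_s\}$.
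\end{proof}

\begin{lemma}\label{l:tame}
There is a constant $\lambda_0=\lambda_0(m)$ with the following property. Let $\lambda\ge\lambda_0$, and let $(V,S)$ be $r$-minimal of dimension $d$. Then there are $Q_1,\dots,Q_{m-d}\in I(V)$ and a minor $\Delta$ as in Lemma~\ref{l:taylor}, with $k\le\Theta^{\lambda_0}$, such that $\Delta$ is nonzero on at least half of $S$.
\end{lemma}

\begin{proof}
We construct the $Q_i$ one at a time, starting with $c=0$ and $\Delta=1$. Suppose that we have $Q_1,\dots,Q_c\in I(V)$ with $k=\Theta^{O(1)}$ and $\Delta\notin I(V)$. By (\ref{e:few}), the set $S'\subset S$ where $\Delta\ne0$ contains at least half of $S$. If $c=m-d$ we are done. Otherwise the variety $Y$ of Lemma~\ref{l:taylor} has dimension at least $d+1$.

For an integer $t\ge1$, the variety $V$ imposes $q\le t^d\deg V+d\ll t^d\Theta|S|$ conditions on $\cP_t$. On the other hand, $\cP_t$ surjects onto $\bigoplus_{s\in S'}\cO_{Y,s}/\mathfrak m_s^t$, which has dimension $\gg t^{d+1}|S|$. So for some $t\ll\Theta$ there are $2q$ monomials in $\cP_t$ with independent images in this space. Lemma~\ref{l:count}(a) gives $|S|\le\deg V$, and hence
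\begin{equation}\label{e:small}
h(V)/\deg V\le\Theta r.
\end{equation}
By Zhang's inequality, the $q$ conditions can be taken to be evaluations at points of height at most $2\Theta r$. Theorem~\ref{t:siegel} gives a nonzero combination $Q\in I(V)$ of our $2q$ monomials with $h(Q)\ll\Theta^2r$.

By construction, $\cD_\alpha Q(s)\ne0$ for some $s\in S'$ and some $|\alpha|<t$. Take $\alpha$ of least length such that $\cD_\alpha Q$ is not identically zero on $V\cap Y$. Then $\alpha_i>0$ for some $i$. Let $Q_{c+1}\in I(V)$ be the polynomial representing $\cD_{\alpha-1_i}Q$ given by Lemma~\ref{l:taylor}. Its degree and height satisfy the required bounds with a larger $k=\Theta^{O(1)}$. Its differential along $Y$ is nonzero at a general point of $V$, so some minor of size $c+1$ lies outside $I(V)$.
\end{proof}

Now let $(V_j,S_j)$ be $r_j$-minimal of dimension $d_j$, for $j=1,\dots,J$, and choose minors $\Delta_j$ by Lemma~\ref{l:tame}. Let $U$ be the open subset of $\bV=\prod V_j$ that lies in $\G^J$ and on which all $\Delta_j\ne0$. It is smooth, and $|\bS\cap U|\ge2^{-J}|\bS|$. Given positive integers $\ell_j$ and multi-indices $\alpha=(\alpha_1,\dots,\alpha_J)$, put $\cD_\alpha=\prod\cD_{\alpha_j}$ and $\wt\alpha=\sum|\alpha_j|/\ell_j$.

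\begin{theorem}\label{t:roth}
Let $\lambda_1\ge1$, and let $\lambda$ be sufficiently large in terms of $m$, $J$ and $\lambda_1$. Suppose that $\ell_j\ge\Theta^\lambda\ell_{j+1}$ for $j<J$, and that $\ell_jr_j=\rho$ is independent of $j$. Let $P\in\cP_{\ell_1}\otimes\dots\otimes\cP_{\ell_J}$ be nonzero on $\bV$, with $h(P)\le\Theta^{\lambda_1}\rho$. Then $\cD_\alpha P(x)\ne0$ for some $x\in\bS\cap U$ and some $\alpha$ with $\wt\alpha\le\Theta^{-\lambda_1}$.
\end{theorem}

\begin{proof}
Implied constants depend on $m,J,\lambda_1$, but not on $\lambda$. Write $d=(d_j)$ and $\ell^e=\prod\ell_j^{e_j}$. For a cycle $Z$ on $\bV$, put $\gamma(Z)=\deg_\cN Z+h_\cN(Z)/\rho$, where $\cN=\sum\ell_j\cL_j$. The projection formula gives
\begin{equation}\label{e:total}
\gamma(\bV)\ll\ell^d\prod_j\gamma_{r_j}(V_j)\le\Theta^J\ell^d|\bS|.
\end{equation}
Let $Z\subsetneq\bV$ be irreducible. If $\deg_eZ\ne0$, then $e_j+\dots+e_J\le f_j+\dots+f_J$ for every $j$. If moreover $e\ne f$, it follows that $\ell^e\ge\Theta^\lambda\ell^f$. Expanding $\gamma(Z)$ by multilinearity and using Lemma~\ref{l:count}(b), we obtain
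\begin{equation}\label{e:points}
|Z\cap\bS|\le2\Theta^{-\lambda}\gamma(Z)/\ell^{f(Z)}.
\end{equation}

Suppose that the conclusion fails. Put $\delta=\Theta^{-\lambda_1}/(mJ)$. Let $I_i$ be the ideal on $U$ generated by the $\cD_\alpha P$ with $\wt\alpha\le i\delta$, and let $Z_i$ be its zero set. Then
\[ U\supsetneq Z_0\supset Z_1\supset\dots\supset Z_{mJ}\supset\bS\cap U. \]
Comparing local dimensions, we see that each point of $\bS\cap U$ lies on a component $Z$ of some $Z_i$, with $i<mJ$, that is contained in $Z_{i+1}$. Call such components \emph{stable}, and identify them with their closures.

Let $Z$ be a stable component of $Z_i$, and let $f=f(Z)$. Beginning with the last factor, choose $f_j$ of the \'etale coordinates on $V_j$ so that together they form a transcendence basis for the function field of $Z$. The completion of $\cO_{U,Z}$ is a power series ring over this field in suitable translates of the remaining coordinates, of which $d_j-f_j$ belong to the $j$th factor. All derivatives of weight at most $\delta$ of elements of $I_i$ vanish on $Z$. So the expansions of these elements contain no monomial of weight at most $\delta$, and
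\begin{equation}\label{e:mult}
\operatorname{length}(\cO_{U,Z}/I_i)\gg\delta^{mJ}\ell^{d-f}.
\end{equation}

By Lemma~\ref{l:taylor}, there is an integer $k'=\Theta^{O(1)}$ such that every combination of the generators of $I_i$ with roots of unity as coefficients is represented by a section of $k'\cN$ of height at most $k'\rho$. Intersecting with such a section multiplies $\gamma$ by at most $2k'$. Fix $i$ and a codimension $c$, and intersect $\bV$ successively with $c$ general such sections. Before each step, discard the components whose intersection with $U$ is contained in $Z_i$. No discarded component contains a component $Z$ of $Z_i$ of codimension $c$. As $U$ is smooth, each such $Z$ occurs in the final cycle with multiplicity at least the length of $\cO_{U,Z}/I_i$. Summing over $i$ and $c$ and using (\ref{e:total}) and (\ref{e:mult}), we find
\[ \sum_{Z\text{ stable}}\gamma(Z)/\ell^{f(Z)}\le\Theta^{O(1)}|\bS|. \]
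Now (\ref{e:points}) gives $2^{-J}|\bS|\le\Theta^{O(1)-\lambda}|\bS|$, which is false for large $\lambda$.
\end{proof}

\section{Construction of the Auxiliary Polynomial}\label{s:aux}

In this section we prove Proposition~\ref{p:gap}. The construction follows Faltings and W\"ustholz \cite{fw}, with monomial bases of least weight as in Evertse and Ferretti \cite{ef}. We need a gain that is uniform over all subvarieties outside one exceptional locus.

\begin{lemma}\label{l:weight}
There is a constant $\kappa'=\kappa'(m,\kappa)>0$ with the following property. Let $W'$ be as in Proposition~\ref{p:gap}, and let $\zeta_1,\dots,\zeta_q\in\R^m$ satisfy $\sum\zeta_p=0$ and $1\le\sum|\zeta_p|\le2$. Then there is a space $W'\subset W''\subset\cP_1$ with $\dim W''/W'\ge\kappa'T$ such that the following holds. If $V\subset\G$ is irreducible, $W'\subset I(V)$, $W''\not\subset I(V)$, and $\ell$ is a sufficiently large even integer, then there are monomial bases $\cB_1,\dots,\cB_q$ of $\cP_\ell|_V$ with
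\[ \sum_p\frac1{|\cB_p|}\sum_{y^a\in\cB_p}\zeta_p\cdot a\le-\kappa'\ell. \]
\end{lemma}

\begin{proof}
Give each $\cP_\ell$ the $q$ filtrations in which $y^a$ has weight $-\zeta_p\cdot a$. It is a direct sum of lines of slope $0$, so all its quotients have nonnegative degree. The space $H=\cP_1/W'$ has degree $\sum_p\max_{\Pi(W')}\zeta_p$. On a compact convex subset of $\R^m$, the maximum of a linear form exceeds its value at the centroid by at least $1/(m+1)$ times the width. Since $\sum\zeta_p=0$, Lemma~\ref{l:wide} gives $\deg H\ge\kappa_1T$, where $\kappa_1=\kappa^2/(m+1)$.

Let $H_1=W''/W'$ be the step of the Harder--Narasimhan filtration of $H$ formed by the slopes that are at least $\kappa_1/2$. All slopes are at most $\sum|\zeta_p|\le2$. Thus $\kappa_1T\le2\dim H_1+\kappa_1T/2$, and $\dim H_1\ge\kappa_1T/4$.

Multiplication defines a map $H_1^{\otimes\ell/2}\otimes\cP_{\ell/2}\to\cP_\ell|_V$ that respects the filtrations. By Theorem~\ref{t:fw}, its image $E$ has slope at least $\kappa_1\ell/4$. Some element of $H_1$ is nonzero on $V$, so for large $\ell$ we have
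\[ \dim E\ge\dim\cP_{\ell/2}|_V\ge2^{-m-1}\dim\cP_\ell|_V. \]
The quotient by $E$ has nonnegative degree. Hence $\cP_\ell|_V$ has slope at least $\kappa'\ell$, where $\kappa'=2^{-m-3}\kappa_1$. Let $\cB_p$ be a monomial basis adapted to the $p$th filtration.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:gap}]
Fix a positive rational $\epsilon\le\min(1/2,\kappa'/12)$. Implied constants depend only on $m$ and $\kappa$.

We begin by grouping the places. Partition the unit sphere of $|\cdot|$ into $q_0=q_0(m,\epsilon)$ sets of diameter at most $\epsilon$. The directions of the vectors $\xi_v(u)$ then divide the places into $q\le q_0$ classes; those with $\xi_v(u)=0$ are added to the first class. Let $p(v)$ be the class of $v$, and put
\[ \zeta_p=\sum_{p(v)=p}\xi_v(u),\qquad t_v=|\xi_v(u)|\Big/\sum_{p(v')=p(v)}|\xi_{v'}(u)|. \]
The $t_v$ sum to $1$ on each class, and $|\xi_v(u)-t_v\zeta_{p(v)}|\le\epsilon|\xi_v(u)|$. Since $\sum_v\xi_v(u)=0$ and $\sum_v|\xi_v(u)|=2$, the $\zeta_p$ satisfy the hypotheses of Lemma~\ref{l:weight}. We take $W_u=W''$. We also have
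\begin{equation}\label{e:cone}
\|y-Ru\|\le\epsilon R\quad\Longrightarrow\quad\sum_v|\xi_v(y)-Rt_v\zeta_{p(v)}|\le4\epsilon R.
\end{equation}

Put $J=\lceil2q_0/\epsilon^2\rceil$. We will choose $\lambda_1$ and then $\lambda$ large in terms of $m$ and $\kappa$. Define
\[ \Theta_0=m!/\eta,\qquad\Theta_{i+1}=\Theta_i^\lambda,\qquad\Omega=\Theta_{m+1}. \]
Then $\Omega=\eta^{-O(1)}$. It suffices to rule out a sequence of $(m+1)J$ numbers $R$ satisfying (r) in which the first is at least $\Omega r$ and each of the others is at least $\Omega$ times its predecessor. Suppose that we have such a sequence.

We next pass to minimal pairs. Let $R$ be a term of the sequence, with free set $S$. The variety $Y_0=\Gb$ satisfies $\gamma_{R/\Omega}(Y_0)\le\Theta_0|S|$. For as long as possible, choose an irreducible $Y_{i+1}\subsetneq Y_i$ with $\gamma_{R/\Omega}(Y_{i+1})\le\Theta_{i+1}|S\cap Y_{i+1}|$. The process stops at some $i\le m$. The last variety is not a point, because a point of $S$ has $\gamma_{R/\Omega}\ge\Omega/2>\Theta_m$. So $(Y_i,S\cap Y_i)$ is $R/\Omega$-minimal for $\Theta=\Theta_i$.

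By the pigeonhole principle, $J$ terms $R_1<\dots<R_J$ give the same $i$. We obtain $r_j$-minimal pairs $(V_j,S_j)$ for a common $\Theta$, where $r_j=R_j/\Omega\ge r$ and $\Omega\ge\Theta^\lambda$. By (\ref{e:few}) we have $W'\subset I(V_j)$, and by (r) we have $W_u\not\subset I(V_j)$. Choose large even integers $\ell_j$ such that $\ell_jr_j=\rho$ is independent of $j$, and let $\cB_{j,p}$ be the bases of $\cP_{\ell_j}|_{V_j}$ given by Lemma~\ref{l:weight}.

We now construct the polynomial. For each $p$, the set $\prod_j\cB_{j,p}$ is a basis of $\bigotimes\cP_{\ell_j}|_{V_j}$; let $L$ be its size. Let $\mu_p$ be the mean of $\sum_j\zeta_p\cdot a_j/\ell_j$ over its exponents $a=(a_j)$. Then $\sum_p\mu_p\le-\kappa'J$. Call $a$ \emph{$p$-good} if
\[ \sum_j\zeta_p\cdot a_j/\ell_j\le\mu_p+\epsilon J|\zeta_p|. \]
By Chebyshev's inequality, at most $L/(\epsilon^2J)\le L/(2q)$ elements of this basis are not $p$-good.

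We seek polynomials $P_1,\dots,P_q$ that agree on $\bV$, with $P_p$ a combination of $p$-good elements of the $p$th basis. There are at least $(q-\frac12)L$ unknowns and $(q-1)L$ equations. By (\ref{e:small}) and Zhang's inequality, the equations can be imposed at points whose $j$th component has height at most $2\Theta r_j$, so they have height at most $2J\Theta\rho$. Also $\log L\ll\rho$. Theorem~\ref{t:siegel} gives a nonzero solution with
\[ \sum_v\log^+\max_p\|P_p\|_v\ll\Theta\rho. \]
The common restriction of the $P_p$ to $\bV$ is nonzero, since each $P_p$ is written in a basis. For $\lambda_1$ large, Theorem~\ref{t:roth} gives $x=(x_j)\in\bS\cap U$ and $\alpha$ with $\wt\alpha\le\Theta^{-\lambda_1}$ such that $\beta=\cD_\alpha P_p(x)$ is nonzero. This number does not depend on $p$.

Finally we apply the product formula to $\beta$, using $P_{p(v)}$ at the place $v$. Note that $\ell_jR_j=\Omega\rho$. If $p=p(v)$ and $a$ is $p$-good, then
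\[ \log|x^a|_v\le t_v\Omega\rho\,(\mu_p+\epsilon J|\zeta_p|)+\sum_j\ell_j|\xi_v(x_j)-R_jt_v\zeta_p|. \]
By (\ref{e:cone}), the sum of the right side over $v$ is at most $(-\kappa'+6\epsilon)J\Omega\rho\le-6\epsilon J\Omega\rho$. Applying $\cD_\alpha$ multiplies $x^a$ by $\prod_jE_{a_j,\alpha_j}(x_j)$. By Lemmas~\ref{l:taylor} and~\ref{l:tame}, and since $\|x_j\|\le2R_j$,
\[ \sum_v\max_a\sum_j\log|E_{a_j,\alpha_j}(x_j)|_v\ll\sum_j\big(\ell_j+\Theta^{\lambda_0}|\alpha_j|R_j\big)\ll\rho+\Theta^{\lambda_0-\lambda_1}\Omega\rho. \]
Adding these estimates and using $\Omega\ge\Theta^\lambda$, we obtain
\[ 0=\sum_v\log|\beta|_v\le\big(-6\epsilon J+O(\Theta^{1-\lambda})+O(\Theta^{\lambda_0-\lambda_1})\big)\,\Omega\rho, \]
where the implied constants do not depend on $\lambda_1$ or $\lambda$. This is a contradiction when $\lambda_1$ and $\lambda$ are large. Proposition~\ref{p:gap} follows, and with it Theorems~\ref{t:core}, \ref{t:ml}, \ref{t:bk} and~\ref{t:main}.
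\end{proof}

\section{Discussion}\label{s:disc}

\subsection{Positive Characteristic}

The zero estimates of \cite{masser} and \cite[\S6]{dk} are purely algebraic, so one may ask why Diophantine approximation enters here. Take $m=2$. The monomials $y^a$ with $a\in\Z^2(N)$ span a space of dimension $2N-1$ on the line $y_1+y_2=1$. If infinitely many of the points $y_b$ lie on this line, then $s_X(N)\le2N$ for all $N$. Thus, when (o) fails, Theorem~\ref{t:main} contains the finiteness of the set of solutions of the unit equation in $\Gamma$.

This also shows that the theorem is false in characteristic $p$. Over $\mathbf F_p(\theta,z_1,z_2)$, take $x_1=(\theta,z_1)$ and $x_2=(1-\theta,z_2)$. Then $\nu_X(N)=N^2$. But the points $y_b$ with $b=(p^i,0)$ all lie on the line, so $s_X(N)\le2N$.

\subsection{The Constant}

Theorem~\ref{t:main} gives the exact order of $s_X(N)$, but our constant $c(m,n)$ is very small. The implication (m$'$) $\Rightarrow$ (o), exactly as formulated in \cite{dk}, would follow if one could take $c(n,n)=2^{-n}$. We have not been able to prove this, and we know of no example that rules out the best possible constant.

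\begin{question}
Suppose that (o) fails. Is it true that $s_X(N)=(1+o(1))N^m$ as $N\to\infty$?
\end{question}

\begin{thebibliography}{99}

\bibitem{av} F. Amoroso and E. Viada, \emph{Small points on subvarieties of a torus}, Duke Math. J. 150 (2009).

\bibitem{bgs} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7 (1994).

\bibitem{dk} S. Dasgupta and M. Kakde, \emph{Ranks of matrices of logarithms of algebraic numbers II: The Matrix Coefficient Conjecture}, arXiv preprint (2024).

\bibitem{dp} S. David and P. Philippon, \emph{Minorations des hauteurs normalis\'ees des sous-vari\'et\'es des tores}, Ann. Scuola Norm. Sup. Pisa 28 (1999).

\bibitem{demailly} J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, in Lecture Notes in Math. 1507, Springer (1992).

\bibitem{ef} J.-H. Evertse and R. Ferretti, \emph{Diophantine inequalities on projective varieties}, Int. Math. Res. Not. (2002).

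\bibitem{faltings} G. Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. 133 (1991).

\bibitem{fw} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. 116 (1994).

\bibitem{fn} S. Fischler and M. Nakamaye, \emph{Seshadri constants and interpolation on commutative algebraic groups}, arXiv:1205.4088.

\bibitem{laurent} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984).

\bibitem{lawton} W. Lawton, \emph{Joint distribution of leftmost digits in positional notation and Schanuel's conjecture}, arXiv:2603.03110, revised version.

\bibitem{masser} D. Masser, \emph{On polynomials and exponential polynomials in several complex variables}, Invent. Math. 63 (1981).

\bibitem{masser2} D. Masser, \emph{Specializations of finitely generated subgroups of abelian varieties}, Trans. Amer. Math. Soc. 311 (1989).

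\bibitem{mumford} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. 87 (1965).

\bibitem{remond} G. R\'emond, \emph{Sur les sous-vari\'et\'es des tores}, Compositio Math. 134 (2002).

\bibitem{padic} \emph{Varying-prime rigidity for $p$-adic exponentials and abelian formal groups}, arXiv:2612.39936.

\bibitem{zhang1} S. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8 (1995).

\bibitem{zhang2} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995).

\end{thebibliography}

\end{document}
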